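# A short proof of the Barvinok–Luria–Samorodnitsky–Yong theorem on counting contingency tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok, Luria, Samorodnitsky and Yong proved that their algorithm counts contingency tables with smooth margins in time $N^{O(\ln N)}$. The core of their result is a tail bound for the permanent of a randomly generated doubly stochastic matrix. We give a short proof of this bound under weaker hypotheses. The new observation is that the Sinkhorn scaling of their random matrix obeys the same generating-function bound as a uniformly random contingency table. This follows from the inequality $ev\le e^v$.

## 1. Introduction

### Setting

Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be positive integer vectors with common sum $N$, and put $s=N/(mn)$. Let $\mathcal P=\mathcal P(R,C)$ be the polytope of non-negative $m\times n$ matrices with row sums $R$ and column sums $C$. Its integer points are the *contingency tables*, and $T=T(R,C)$ is their number. The *typical table* $Z=(z_{ij})$ is the maximizer on $\mathcal P$ of
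$$g(V)=\sum_{ij}\big((v_{ij}+1)\ln(v_{ij}+1)-v_{ij}\ln v_{ij}\big).$$

For a positive $m\times n$ matrix $X$, put
$$F(X)=\sum_{D}\prod_{ij}\frac{x_{ij}^{d_{ij}}}{d_{ij}!},\qquad \psi(X)=\frac1T\,F(X)\,e^{-\sum x_{ij}},$$
where $D$ runs over the contingency tables. Termwise integration shows that $\psi$ is a probability density. Throughout, the random matrix $X$ has density $\psi$.

By Sinkhorn's theorem [17], there is a unique $Y\in\mathcal P$ of the form $y_{ij}=\lambda_i\mu_jx_{ij}$ with $\lambda_i,\mu_j>0$. It is called the *scaling* of $X$. Let $B$ be the $N\times N$ block matrix whose $(i,j)$ block has size $r_i\times c_j$ and all entries equal to $y_{ij}/(r_ic_j)$. Then $B$ is doubly stochastic. Put
$$p(X)=\frac{N^N}{N!}\operatorname{per}B .$$

### Previous results

The following is the main result of Barvinok, Luria, Samorodnitsky and Yong [5, Theorems 3.2 and 3.3]. We use the numbering of the arXiv version. The result builds on [2] and extends the case of magic squares [6].

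**BLSY theorem.** *Fix $\alpha,\gamma\ge1$, $0<\beta\le1$ and $s_0>0$. Suppose that $z_{ij}\le\alpha s$ for all $i,j$, and that one of the following holds:*

1. *$s\le s_0$, $m\le2^n$ and $n\le2^m$;*
2. *$r_i\ge\beta N/m$ and $c_j\ge\beta N/n$ for all $i,j$, and $1/\gamma\le m/n\le\gamma$.*

*Then*
$$\mathbf P\{p(X)>N^{\delta\ln N}\}\le\kappa\,(2^{-m}+2^{-n}),$$
*where $\delta$ depends only on the fixed parameters and $\kappa$ is absolute. Consequently the algorithm of [5] has complexity $N^{O(\ln N)}$ on these margins.*

Polynomial-time randomized approximation schemes for arbitrary margins have recently been given by OpenAI [15] and by Chen and Liu [9, Corollary C.21]. They supersede the running time above, but they concern other algorithms, and their statements do not give the tail bound. I know of no earlier proof of the tail bound besides the one in [5].

### What is new

The problem is symmetric under transposition, so **we assume $m\ge n$**. We write
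$$L=2+\ln N .$$

**Theorem 1.** *Let $\alpha,t\ge1$, and suppose that $z_{ij}\le\alpha s$ for all $i,j$.*

**(A)** *If $s\ge1$ and $c_j\ge\beta N/n$ for all $j$, where $\beta>0$, then*
$$\mathbf P\big\{\ln p(X)>8(4+t)(\alpha/\beta)L^2\big\}\le e^{-tmL}.$$

**(B)** *If $s\le s_0$, then for some $\delta=\delta(\alpha,s_0,t)$,*
$$\mathbf P\{\ln p(X)>\delta L^2\}\le4e^{-tn}.$$

This contains the BLSY tail bound with $\kappa=4$. Indeed, $L\le4\ln N$ for $N\ge2$, and $p=1$ for $N=1$. Case 1 follows from (B). Case 2 follows from (A) if $s\ge1$, and from (B) with $s_0=1$ otherwise. Increasing $t$ replaces the base 2 by any fixed base, as in [5].

Theorem 1 needs no bound on $m/n$ and no lower bound on the row sums. In (A), the exceptional probability is at most $N^{-tm}$.

The main gain is in the proof. In [5], $Y$ is bounded through lower tail estimates for the entries of $X$. In case 2 this requires lower bounds on the typical table, a comparison of several columns of a random table with independent columns, an evaluation of sums of Gamma ratios, and a separate treatment of exceptional rows and columns [5, §§6, 11, 12]. We make two changes.

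* Lemma 3 bounds the exponential moments of $Y$ directly. It removes all the steps just listed, and part (A) needs no estimate of the scaling factors.
* Part (B) keeps the plan of [5]. Its main ingredient is proved in [5, §8] by a variational principle, a perturbation argument and the convergence of Sinkhorn's iteration. Here it follows from three applications of the AM–GM inequality (Lemma 5).

### Tools

The proof of Theorem 1 assumes no result of [5]. It uses three classical theorems.

* **Bregman** [8]. An $N\times N$ zero-one matrix with row sums $k_1,\dots,k_N\ge1$ has permanent at most $\prod_a(k_a!)^{1/k_a}$.
* **Egorychev–Falikman** [10, 11]. An $N\times N$ doubly stochastic matrix has permanent at least $N!/N^N$.
* **Prékopa** [16]. If $f(x,y)$ is log-concave, then $\int f(x,y)\,dx$ is log-concave in $y$.

The last two enter only through Barvinok's lower bound [3], which is also an input to [5]:
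$$T\ge e^{\,g(Z)-3mL}.\tag{1}$$
For completeness we prove (1) in Section 5.

We use Stirling's bounds in the form
$$(k/e)^k\le k!\le e\sqrt k\,(k/e)^k\le e^{L/2}(k/e)^k\qquad(1\le k\le N).\tag{2}$$
We also use the following evident fact. For positive $\lambda_i,\mu_j$,
$$\prod_{ij}(\lambda_i\mu_j)^{v_{ij}}=\prod_i\lambda_i^{r_i}\prod_j\mu_j^{c_j}\quad\text{is the same for all }V\in\mathcal P.\tag{3}$$

## 2. From the permanent to row maxima

Put
$$\tau=\sum_{i}\max_j\frac{y_{ij}}{c_j}.$$
The next lemma reduces Theorem 1 to showing that $\tau=O(L)$ with high probability. It is a cruder form of the bound of Soules [18] used in [5].

**Lemma 2.** $\ln p(X)\le L\tau$.

*Proof.* Let $\zeta_a\in[1/N,1]$ be the largest entry in row $a$ of $B$, so that $\sum_a\zeta_a=\tau$. Put $k_a=\lfloor1/\zeta_a\rfloor$. Then $1\le k_a\le N$ and $1/k_a\le2\zeta_a$.

Row $a$, multiplied by $k_a$, lies in $[0,1]^N$ and has sum $k_a$. It is therefore a convex combination of zero-one vectors with $k_a$ ones. The permanent is linear in each row, so Bregman's theorem and (2) give
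$$\operatorname{per}B\le\prod_a\frac{(k_a!)^{1/k_a}}{k_a}\le\prod_ae^{-1+L/(2k_a)}\le e^{-N+L\tau}.$$
Finally, $N^N/N!\le e^N$. ∎

## 3. The key inequality and the proof of (A)

A uniformly random contingency table $D$ clearly satisfies
$$T\cdot\mathbf E\prod_{ij} w_{ij}^{d_{ij}}\le\prod_{ij}\frac1{1-w_{ij}}\qquad(0<w_{ij}<1).$$
The scaling $Y$ satisfies the same bound, and we can include $X$ at no extra cost.

**Lemma 3.** *If $w_{ij}>0$ and $w_{ij}+u_{ij}<1$ for all $i,j$, then*
$$T\cdot\mathbf E\prod_{ij}w_{ij}^{\,y_{ij}}e^{u_{ij}x_{ij}}\le\prod_{ij}\frac1{1-w_{ij}-u_{ij}}.$$

*Proof.* By (3), every table $D$ satisfies $\prod(x_{ij}/y_{ij})^{d_{ij}}=\prod(x_{ij}/y_{ij})^{y_{ij}}$. Also, $F(Y)$ consists of some of the terms of the power series of $\prod e^{y_{ij}}$. Hence
$$F(X)=F(Y)\prod_{ij}\Big(\frac{x_{ij}}{y_{ij}}\Big)^{y_{ij}}\le\prod_{ij}\Big(\frac{e\,x_{ij}}{y_{ij}}\Big)^{y_{ij}}.\tag{4}$$
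The inequality $ev\le e^v$ with $v=wx/y$ gives $(ewx/y)^y\le e^{wx}$. Therefore
$$F(X)\prod_{ij}w_{ij}^{\,y_{ij}}\le\prod_{ij}e^{w_{ij}x_{ij}}.$$
Multiply by $\prod e^{(u_{ij}-1)x_{ij}}$ and integrate over all positive $X$. ∎

We now apply a Chernoff bound, as is done for $X$ alone in [5, §9]. Put
$$U=\sum_i\max_j\,(x_{ij}+y_{ij}).$$

**Corollary 4.** *If $z_{ij}\le\alpha s$ for all $i,j$, then with probability at least $1-e^{-tmL}$,*
$$U\le4(4+t)(1+\alpha s)\,mL.\tag{5}$$

*Proof.* The matrix $Z$ is positive. Otherwise, moving from $Z$ towards $(r_ic_j/N)\in\mathcal P$ would increase $g$ at an infinite initial rate.

Put $q_{ij}=z_{ij}/(1+z_{ij})$. The partial derivatives of $g$ at $Z$ are $-\ln q_{ij}$. By Lagrange multipliers, $q_{ij}$ is a row factor times a column factor. So (3) and the definition of $g$ give
$$\prod_{ij}q_{ij}^{\,y_{ij}}=\prod_{ij}q_{ij}^{\,z_{ij}}=e^{-g(Z)}\prod_{ij}\frac1{1-q_{ij}}.\tag{6}$$

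Let $\theta=1/(4+4\alpha s)$. Then $1-q_{ij}\ge4\theta$ and $e^\theta\le1+2\theta$, so
$$1-q_{ij}e^\theta-\theta\ \ge\ 1-q_{ij}-3\theta\ \ge\ (1-q_{ij})/4 .$$
Let $J$ be a set consisting of one cell from each row. Apply Lemma 3 with $(w_{ij},u_{ij})=(q_{ij}e^\theta,\theta)$ on $J$ and $(w_{ij},u_{ij})=(q_{ij},0)$ elsewhere. By (6) and (1),
$$\mathbf E\exp\Big(\theta\sum_{(i,j)\in J}(x_{ij}+y_{ij})\Big)\le\frac{4^me^{g(Z)}}T\le4^me^{3mL}.$$
There are $n^m$ sets $J$, and $4n\le e^L$. Summing over $J$ gives $\mathbf Ee^{\theta U}\le e^{4mL}$. By Markov's inequality, $\mathbf P\{\theta U>(4+t)mL\}\le e^{-tmL}$. ∎

**Proof of Theorem 1(A).** Here $c_j\ge\beta sm$ and $1+\alpha s\le2\alpha s$. So (5) implies
$$\tau\le\frac U{\beta sm}\le8(4+t)\frac\alpha\beta\,L .$$
Apply Lemma 2. ∎

## 4. Proof of (B)

Now $c_j$ may be much smaller than $m$, so we compare $y_{ij}/c_j$ with $x_{ij}$. Put $\rho_i=r_i/N$ and $\sigma_j=c_j/N$, and define the weighted means
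$$G_i=\prod_jx_{ij}^{\sigma_j},\qquad H_j=\prod_ix_{ij}^{\rho_i},\qquad S=\sum_{ij}\rho_i\sigma_jx_{ij}.$$
The following inequality is [5, Theorem 5.2], with a new proof.

**Lemma 5.** $\displaystyle\frac{y_{ij}}{c_j}\le\frac{S}{G_iH_j}\,\rho_i\,x_{ij}$.

*Proof.* Write $y_{ij}=N\rho_i\sigma_j\,a_ib_j\,x_{ij}$ with $a_i,b_j>0$. Put $a=\prod_ka_k^{\rho_k}$ and $b=\prod_lb_l^{\sigma_l}$. Since $Y$ has margins $(R,C)$, the weighted AM–GM inequality gives
$$\frac1{a_i}=\sum_l\sigma_l\,b_lx_{il}\ge b\,G_i,\qquad
\frac1{b_j}=\sum_k\rho_k\,a_kx_{kj}\ge a\,H_j,\qquad
S=\sum_{kl}\frac{y_{kl}}N\cdot\frac1{a_kb_l}\ge\frac1{ab}.$$
Multiplying the three inequalities gives $a_ib_j\le S/(G_iH_j)$. ∎

**Proof of Theorem 1(B).** We always have $\tau\le\sum_{ij}y_{ij}/c_j=n$. If $m>2^n$, then $n<\log_2N\le2L$ and Lemma 2 finishes the proof. So assume $m\le2^n$.

Summing $z_{ij}\le\alpha s$ along rows and columns gives $\rho_i\le\alpha/m$ and $\sigma_j\le\alpha/n$.

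By the definition of $\psi$, we can generate $X$ as follows. Choose a table $D$ uniformly. Then, independently for each cell, let $x_{ij}$ be a sum of $d_{ij}+1$ independent standard exponential variables. This yields two elementary bounds (compare [5, Lemmas 9.3 and 10.1]).

*The mean $S$ is not large.* The total $\sum x_{ij}$ is a sum of $N+mn$ independent standard exponentials, so $\mathbf Ee^{\sum x_{ij}/2}=2^{N+mn}$. By Markov's inequality, $\sum x_{ij}\le2(1+t)(N+mn)$ except with probability at most $e^{-t(N+mn)}\le e^{-tn}$. In that case
$$S\le\frac{\alpha^2}{mn}\sum_{ij}x_{ij}\le2(1+t)\alpha^2(1+s_0).\tag{7}$$

*The means $G_i,H_j$ are not small.* Keeping only the first exponential in each cell, we have $x_{ij}\ge\xi_{ij}$, where the $\xi_{ij}$ are independent standard exponentials. Since $n\sigma_j/(2\alpha)\le1/2$,
$$\mathbf E\,G_i^{-n/(2\alpha)}\le\prod_j\Gamma\Big(1-\frac{n\sigma_j}{2\alpha}\Big)\le\Gamma(1/2)^n\le2^n .$$
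Put $\eta=e^{-2\alpha(t+2)}$. Markov's inequality and $m\le2^n$ give
$$\mathbf P\{\min_iG_i<\eta\}\le m\,2^ne^{-(t+2)n}\le e^{-tn}.$$
Symmetrically, since $n\le2^m$, we have $\mathbf P\{\min_jH_j<\eta\}\le e^{-tm}$.

Thus, with probability at least $1-4e^{-tn}$, both (5) and (7) hold and all $G_i,H_j$ are at least $\eta$. Lemma 5 then gives
$$\tau\le\frac S{\eta^2}\cdot\frac\alpha m\,U\le\delta L,\qquad\text{where}\quad \delta=8\alpha^3(1+t)(4+t)(1+s_0)(1+\alpha s_0)\,\eta^{-2}.$$
Apply Lemma 2. ∎

## 5. Proof of the known bound (1)

Up to the constant in the exponent, (1) is due to Barvinok [3]. A sharper form is in [7]. The proof below combines two ideas of Barvinok: approximate log-concavity of $T$ in the margins [1], and the matrix of independent geometric variables with mean $Z$ [4].

For real non-negative margins $M=(R',C')$ with equal totals, put
$$\Phi(X,M)=\max_{V\in\mathcal P(M)}\prod_{ij}\Big(\frac{e\,x_{ij}}{v_{ij}}\Big)^{v_{ij}},\qquad I(M)=\int\Phi(X,M)\,e^{-\sum x_{ij}}\,dX .$$
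A factor with $v_{ij}=0$ equals 1. The integral is positive, and it is finite because $\Phi$ grows at most polynomially in $X$. The function $v\ln(ex/v)$ is jointly concave in $(x,v)$, so $\Phi$ is log-concave in $(X,M)$. By Prékopa's theorem, $I$ is log-concave.

We claim that
$$T(M)\le I(M)\ \text{ for all integer }M,\qquad I(R,C)\le e^{(m+n)L/2}\,T(R,C).\tag{8}$$
For the first inequality, apply (4) to the margins $M$, with zero rows and columns deleted, and integrate against $e^{-\sum x_{ij}}$.

For the second, note that the maximum defining $\Phi(X,(R,C))$ is attained at $V=Y$. Indeed, $\sum v_{ij}\ln(ex_{ij}/y_{ij})$ is constant on $\mathcal P$ by (3), and $\sum v_{ij}\ln(v_{ij}/y_{ij})\ge0$ by Gibbs' inequality. In the expansion of $\operatorname{per}B$, exactly $\prod r_i!\prod c_j!/\prod d_{ij}!$ permutations use $d_{ij}$ entries of each block $(i,j)$. Together with the equality in (4), this gives
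$$\frac{F(X)}{\Phi(X,(R,C))}=e^{-N}F(Y)=e^{-N}\operatorname{per}B\,\prod_i\frac{r_i^{r_i}}{r_i!}\prod_j\frac{c_j^{c_j}}{c_j!}.\tag{9}$$
By Egorychev–Falikman, $\operatorname{per}B\ge e^{-N}$. So by (2), the right side of (9) is at least $e^{-(m+n)L/2}$. Integrating proves (8).

Now let $A$ be a matrix of independent geometric variables on $\{0,1,2,\dots\}$ with means $z_{ij}$. Its Shannon entropy is $\operatorname{Ent}(A)=g(Z)$, and its margins $M_A$ have mean $(R,C)$.

A non-negative integer variable with mean $r\le N$ has entropy at most that of the geometric variable with mean $r$, which is at most $1+\ln(r+1)\le L$. Hence $\operatorname{Ent}(M_A)\le(m+n)L$. By the chain rule, (8) and Jensen's inequality for the concave function $\ln I$,
$$\begin{aligned}
g(Z)&\le\operatorname{Ent}(M_A)+\mathbf E\ln T(M_A)\\
&\le(m+n)L+\ln I(R,C)\\
&\le\tfrac32(m+n)L+\ln T(R,C).
\end{aligned}$$
Since $n\le m$, this proves (1) and completes the proof of Theorem 1. ∎

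## 6. The running time

The passage from the tail bound to the running time is the same as in [5, §1.1], and we recall it briefly.

By (9), the function $\varphi=F/p$ is a constant multiple of $\Phi(\cdot,(R,C))$, so it is log-concave. Both $F$ and $\varphi$ are homogeneous of degree $N$. Let $\Delta$ be the simplex of positive matrices with $\sum x_{ij}=1$, equipped with its uniform probability measure. Radial integration gives
$$T=\frac{(N+mn-1)!}{(mn-1)!}\int_\Delta p\,\varphi .$$

Let $\Lambda=N^{O(\ln N)}$ be the threshold for $p$ given by Theorem 1 with $t=1$. Replacing $p$ by $\bar p=\min(p,\Lambda)$ changes the integral by a relative error of at most $\mathbf P\{p>\Lambda\}\le4e^{-n}$. Moreover,
$$\int_\Delta\bar p\,\varphi=\Big(\int_\Delta\varphi\Big)\,\mathbf E_\nu\,\bar p,$$
where $\nu$ is the probability measure on $\Delta$ with density proportional to $\varphi$.

Since $1\le\bar p\le\Lambda$, Chebyshev's inequality shows that $O(\Lambda^2/\varepsilon^2)$ samples estimate $\mathbf E_\nu\bar p$ within relative error $\varepsilon/10$, with probability at least $0.9$. Sampling within total variation distance $\varepsilon/(10\Lambda)$ of $\nu$ adds a relative error of at most $\varepsilon/10$.

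The algorithm uses three standard subroutines, each polynomial in $N$ and the inverse accuracy:

* evaluating $\varphi$ by matrix scaling [13];
* integrating $\varphi$ and sampling from $\nu$ [2, 14];
* approximating the permanent of a non-negative matrix [12].

So it approximates $T$ within any relative error $\varepsilon\ge8e^{-n}$ in time $\varepsilon^{-O(1)}N^{O(\ln N)}$, in the unit cost model. This includes the range $\varepsilon\gg2^{-m}+2^{-n}$ of [5]. For smaller $\varepsilon$ we have $n<\ln(8/\varepsilon)$. As in [5], exact dynamic programming over partial column sums then takes time $N^{O(n)}\le(8/\varepsilon)^{O(\ln N)}$.
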